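\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title[Fano varieties with non-isolated singularities]
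{On deformations of Fano varieties with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14J45; Secondary 14B07, 14F17}
\keywords{deformation theory, Fano varieties, obstructions, vanishing cycles}

\begin{abstract}
We study obstructions to deforming a Fano variety whose singularities are
neither isolated nor $1$-Du Bois. We first prove, in every dimension, that a
Fano variety with canonical l.c.i.\ singularities is unobstructed unless its
singular locus contains a rational curve of small degree. Next we prove that
every Fano $4$-fold with terminal hypersurface singularities is unobstructed.
Lastly, we construct an obstructed Fano $3$-fold with canonical hypersurface
singularities and an obstructed Fano $4$-fold with terminal hyperquotient
singularities. Thus the unobstructedness of $\bQ$-Fano $3$-folds extends to
dimension $4$ for hypersurface singularities, but not for their cyclic quotients.
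\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$.

\subsection{Background and results}

\begin{defn}
A {\it Fano variety} is a projective variety $X$ with klt singularities and
ample $-K_X$. It is {\it unobstructed} if its deformation functor is smooth.
A {\it hyperquotient singularity} is a quotient of a smooth or hypersurface germ
by a finite cyclic group acting freely in codimension $1$.
\end{defn}

Terminal $3$-fold singularities are isolated hyperquotient singularities.
Fano $3$-folds with such singularities are unobstructed, by Namikawa \cite{Nam}
in the Gorenstein case and by Sano \cite{San} in general. One wants to know how
far this goes, since it gives the smoothness of the moduli stack and is the first
step in constructing smoothings.

The familiar obstructed Fano varieties, such as the cone over the sextic del
Pezzo surface and the toric examples of \cite{KP}, have a singularity which is
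already obstructed. L.c.i.\ singularities are locally unobstructed, so for them
the question is purely global. Two cases are known in arbitrary dimension.
Friedman--Laza \cite[Theorem 4.5]{FL} treated l.c.i.\ singularities which are
{\it $1$-Du Bois}, that is, $\Omega^p_X\simeq\underline{\Omega}^p_X$ for $p=0,1$.
Friedman \cite[Theorem 3.17]{Fri} and Tenie \cite{Ten} treated isolated l.c.i.\
singularities. Neither case allows a curve of Du Val singularities on a
$3$-fold, or a curve of singularities other than nodes on a $4$-fold.

Our first theorem allows a singular locus of any dimension.

\begin{thm}\label{main}
Let $X$ be a Fano variety with canonical l.c.i.\ singularities. Let $Z\subset X$
be the locus where $X$ is not $1$-Du Bois. Assume that
\[
-K_X\cdot C\ge 2\dim Z
\]
for every rational curve $C\subset Z$.

Then $\Ext^i(\Omega^1_X,\cO_X)=0$ for $i\ge2$. In particular, $X$ is unobstructed.
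\end{thm}

For instance, the assumption holds if the Fano index of $X$ is at least
$2\dim\Sing X$. If $\dim Z=1$, only a curve of degree $1$ can cause an
obstruction. The next theorem shows that it does not do so for terminal
hypersurface singularities.

\begin{thm}\label{terminal}
Let $X$ be a Fano variety with terminal hypersurface singularities such that
$\dim\Sing X\le1$. Then $\Ext^i(\Omega^1_X,\cO_X)=0$ for $i\ge2$.
\end{thm}

A terminal variety is smooth in codimension $2$, so we obtain the following.

\begin{cor}
Every Fano $4$-fold with terminal hypersurface singularities is unobstructed.
\end{cor}

One can weaken neither ``terminal'' to ``canonical'' nor ``hypersurface'' to
``hyperquotient''.

\begin{thm}\label{examples}{\rm (= Examples \ref{eg3}, \ref{eg4})}
\begin{enumerate}
\item[(i)] There is an obstructed Fano $3$-fold with canonical hypersurface
singularities. Its singular locus is a smooth rational curve of anticanonical
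degree $1$.
\item[(ii)] There is an obstructed Fano $4$-fold with terminal hyperquotient
singularities.
\end{enumerate}
\end{thm}

By (i), the bound in Theorem \ref{main} is sharp when $\dim Z=1$. By (ii), Sano's
theorem fails in dimension $4$, even for singularities of the kind which occurs
in dimension $3$.

\begin{rem}
We do not know whether every Fano variety with terminal l.c.i.\ singularities is
unobstructed. The $\bQ$-smoothing conjecture of Alt{\i}nok--Brown--Reid, which is
the other main topic of \cite{San}, is not settled here.
\end{rem}

\subsection{Outline of the proofs}

Let $\cT^1:=\mathcal{E}xt^1(\Omega^1_X,\cO_X)$. Saito's vanishing theorem reduces
the problem to the cohomology of a quotient $Q$ of $\cT^1$ with support $Z$. If
$Z$ is finite, there is nothing more to do. In general $H^1(Q)$ need not vanish.

The algebra $\Sym\cT^1$ is locally the Jacobian ring of $\sum f_iy_i$, where the
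$f_i$ are the equations of $X$. This function was studied by
Chen--Dirks--Musta\c{t}\u{a}--Olano \cite{CDMO}. We glue its vanishing cycles and
filter $\Sym\cT^1$ by pieces of Hodge modules. A filtration of this kind for a
divisor in a smooth variety is due to Schnell--Yang \cite{SY}. The pieces of $Q$
have no higher cohomology if the tautological class $\xi$ of $\cT^1$ is nef on
their supports. They also make $K_X+\beta\xi$, for suitable $\beta>0$, a log
canonical class on suitable strata, up to a small ample class. This step follows
the pattern of Kawamata's subadjunction \cite{Kaw}. The cone theorem then gives
Theorem \ref{main}.

For Theorem \ref{terminal} we must exclude a singular curve with
$\xi\cdot C\le-2$. Such a curve need not be contractible. We reglue its formal
neighborhood, without changing the singularities, until it becomes a fiber of a
contraction. We then compare two estimates for the dimension of the exceptional
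locus, one of which comes from a flip.

The examples are hypersurfaces in toric varieties, for which we compute a second
order obstruction by hand.

\section{A filtration on the sheaf of first order deformations}\label{filt}

In Sections \ref{filt}--\ref{termsec}, $X$ is an $n$-dimensional Fano variety
with canonical l.c.i.\ singularities.

\subsection{Reduction to a quotient of $\cT^1$}

We use Saito's vanishing theorem \cite[2.33]{Sa1}: for a mixed Hodge module $M$
on a projective variety and an ample line bundle $A$, we have
\begin{equation}\label{saito}
\mathbb{H}^i(\Gr^F_p\DR(M)\otimes A)=0\qquad(i>0,\ p\in\mathbb{Z}).
\end{equation}

Embed $X$ in a projective space $P$ with codimension $c\ge1$ and normal bundle
$N$. Then $\Ext^i(\Omega^1_X,\cO_X)$ is the hypercohomology of the complex
$[T_P|_X\to N]$ in degrees $0,1$, whose cokernel is $\cT^1$.

The mixed Hodge module $\mathcal{H}^c_X(\cO_P)$ has the Hodge filtration $F_k$
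and the order filtration $O_k\supset F_k$, with $O_0=\det N$ and
$O_1/O_0=N\otimes\det N$. Since $X$ has rational singularities, its minimal
exponent is $>c$ and $F_0=O_0$ \cite[Theorem 1.3, Corollary 1.7]{CDMO}. Write
$F_1/F_0=N_1\otimes\det N$ with $N_1\subset N$, and set
\[
Q:=N/N_1 .
\]
The support of $Q$ is $Z$ by \cite[Theorem F]{MP}. The complex
$\omega_X\otimes[T_P|_X\to N_1]$, placed in degrees $-1,0$, is a graded piece of
the de Rham complex of $\mathcal{H}^c_X(\cO_P)$. So (\ref{saito}) with
$A=\omega_X^{-1}$ gives
\begin{equation}\label{red}
\Ext^i(\Omega^1_X,\cO_X)\simeq H^{i-1}(X,Q)\qquad(i\ge2).
\end{equation}

\subsection{Vanishing cycles}

Set $\cR:=\Sym\cT^1$ and $S:=\Spec_X\cR$. Let $\xi$ be the class of $\cO(1)$ on
$\Proj_X\cR$. We write $\pi$ for the projections to $X$.

\begin{prop}\label{chain}
There is a finite chain of homogeneous ideals
$\cR=I_0\supsetneq I_1\supsetneq\cdots\supsetneq I_m=0$ together with the
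following data for $0\le j<m$: a non-decreasing sequence of rational numbers
$\alpha_j$, irreducible closed cones $\widehat W_j\subset S$, and graded sheaves
\[
\cS_j=\mathcal{H}^0\Gr^F_{p_j}\DR(M_j).
\]
Here $M_j$ is an eigenspace of an automorphism of finite order of a polarizable
pure Hodge module with strict support $\widehat W_j$. They have the following
properties.
\begin{enumerate}
\item[(i)] There is a graded surjection $\cS_j\to\omega_X\otimes I_j/I_{j+1}$.
If $I_j/I_{j+1}$ is nonzero in positive degree, then $\alpha_j>c$.
\item[(ii)] If $\alpha_j<c+1$, this surjection is an isomorphism and $\cS_j$ is
the lowest Hodge piece of $M_j$. In particular, $\Gr^F_{p_j}\DR(M_j)=\cS_j$.
\item[(iii)] If $m'$ is the number of $j$ with $\alpha_j<c+1$, then
$Q=(\cR/I_{m'})_1$.
\item[(iv)] On a dense $\bC^*$-invariant open subset of $\widehat W_j$, regard
$M_j$ as the sheaf of top forms with values in a variation of Hodge structure.
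The Lie derivative along the Euler vector field acts on sections of degree $k$ by
$k+c-\alpha_j$. Hence $\lambda\in\bC^*$ multiplies the measure given by the
squared Hodge norm of such a section by $|\lambda|^{2(k+c-\alpha_j)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work on an open set $U\subset P$ where $X=(f_1=\cdots=f_c=0)$. Put
$g:=\sum f_iy_i$ on $U\times\mathbb{A}^c$. Its Jacobian ring is $\cR$, and
$\omega_{U\times\mathbb{A}^c}|_S=\pi^*\omega_X$.

Let $B=\bigoplus_{k\in\mathbb{Z}}\cO\,\partial_t^k\delta$ be the microlocal
module of $g$, with its filtration $V$ and the filtration $F$ by the order in
$\partial_t$ (\cite{Sa3}, \cite[Section 2]{CDMO}). Up to a shift of $F$, the
filtered module $\Gr_V^\alpha B$ is an eigenspace of the semisimple monodromy on
the vanishing cycle module $\phi_g$. The weight filtration is a shift of the
monodromy filtration of $\partial_tt-\alpha$. The filtration $V$ induces
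filtrations by ideals on $\Gr^F_0B=\cO$ and on its quotient $\cR$.

By \cite[Theorem 3.3]{CDMO}, the correspondence
$y^\beta\delta\leftrightarrow\partial^\beta_t\delta_{\mathbf f}$ identifies the
degree $k$ part of $V^\alpha B$ with $V^{\alpha-k}$ of the graph module of
$\mathbf f=(f_1,\dots,f_c)$. As the minimal exponent of $X$ is $>c$, we get
\[
\delta\in V^cB,\qquad y_i\delta\in V^{>c}B .
\]
It follows that $F_{-1}B\subset V^{c+1}B$. So, for $\alpha\le c+1$, we have
$h\in V^\alpha\cO$ if and only if $h\delta\in V^\alpha B$. The formula
$v(\partial_t^{-1}\delta)=-v(g)\delta$ for a vector field $v$ shows that
$V^{c+1}\cO$ contains the Jacobian ideal. The description of $F_1$ in
\cite[Theorem 1.4]{CDMO} now reads $Q=(\cR/V^{c+1}\cR)_1$.

On $\Gr^FB$, a vector field $v$ acts by $-v(g)\partial_t$. Hence we have a
surjection
\begin{equation}\label{surj}
\omega\otimes\frac{\Gr^F_0\Gr_V^\alpha B}{T\cdot\Gr^F_{-1}\Gr_V^\alpha B}
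\longrightarrow\omega_X\otimes\Gr_V^\alpha\cR .
\end{equation}
Its source is $\mathcal{H}^0$ of a graded de Rham complex of $\Gr_V^\alpha B$.
If $\alpha<c+1$, then $F_{-1}\Gr_V^\alpha B=0$ and (\ref{surj}) is an
isomorphism.

We also have $V^\alpha\cR=0$ for $\alpha\gg0$. Indeed, the Hodge filtration on
nearby cycles is good. So on the ordinary graph module of $g$ we have
\[
F_kV^\beta=F_1\mathcal{D}\cdot F_{k-1}V^\beta+tF_kV^\beta
\qquad(0<\beta\le1,\ k\gg0).
\]
Thus $V^{\beta+k}\cO$ lies in the ideal generated by $g$ and its partial
derivatives, and $g=\sum y_i\,\partial g/\partial y_i$.

Give $B$ the grading with $\deg y_i=1$ and $\deg\partial_t=-1$. The operator
$\sum y_i\partial_{y_i}+\partial_tt$ acts by $k$ in degree $k$
\cite[Lemma 3.1]{CDMO}. It preserves $V$, the weight filtration and the
decomposition of the pure quotients by strict support, so all of these are
graded. On the pure quotients of $\Gr_V^\alpha B$ we have $\partial_tt=\alpha$.
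Since $dy_1\wedge\cdots\wedge dy_c$ has weight $c$, we obtain the formula in
(iv). The assertion on norms follows because the polarization is flat.

Now we globalize. Choose forms $F_1,\dots,F_r$ of the same degree $l$ which
generate the ideal sheaf of $X$. Then $G:=\sum F_iy_i$ is a regular function on
the smooth variety $\Spec_P\Sym(\cO(l)^{\oplus r})$. The inclusion
$N\subset\cO_X(l)^{\oplus r}$ makes its critical locus an affine space bundle
$q\colon\mathrm{Crit}(G)\to S$ of relative dimension $r-c$. Locally on $P$, a
change of frame turns $(F_1,\dots,F_r)$ into $(f_1,\dots,f_c,0,\dots,0)$. Then
$G$ is the pull-back of $g$ by a linear projection.

Vanishing cycles and $V$-filtrations commute with smooth pull-back. Hence the
ideals $V^\alpha\cR$ are globally defined, and
$\mathcal{P}:=q_*\phi_G[c-r]$ is a mixed Hodge module on $S$, with semisimple
monodromy, which is locally $\phi_g$. The maps (\ref{surj}) glue: after
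pulling back by the faithfully flat map $q$ and twisting by $\omega_q$, they
become the corresponding map for $G$.

Finally, $\mathcal{H}^0\Gr^F\DR$ is right exact on mixed Hodge modules, and the
steps of the Hodge filtration are exact. So the weight filtration of
$\mathcal{P}$ and the decomposition by strict support refine $V^\bullet\cR$ to
the required chain, after we omit repetitions.
\end{proof}

Let $W_j\subset\Proj\cR$ be the projectivization of $\widehat W_j$, which may be
empty. We use the same symbols $I_j$ for the induced ideal sheaves on
$\Proj\cR$, and write $\widetilde{\cS}_j$ for the sheaf associated with $\cS_j$.

The lowest Hodge piece of a pure Hodge module with strict support is the sheaf
of locally $L^2$ holomorphic top forms with values in the lowest Hodge bundle
(\cite{Sa2}, \cite{SZ}). This applies to $\cS_j$ when $\alpha_j<c+1$. In
particular, such an $\cS_j$ is torsion-free on $\widehat W_j$.

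\begin{lem}\label{van}
If $\alpha_j<c+1$ and $\xi$ is nef on $W_j$, then
$H^i(X,(I_j/I_{j+1})_1)=0$ for $i>0$.
\end{lem}

\begin{proof}
Let $\iota\colon\widehat W_j\hookrightarrow\overline W$ be the inclusion into
the closure in $\Proj_X\cR[z]$. The boundary $(z=0)$ is $W_j$, so $\cO(1)$ is nef
on $\overline W$. It is also ample over $X$. Hence $\pi^*\omega_X^{-1}(k)$ is
ample for $k\ge1$. Apply (\ref{saito}) to $\iota_*M_j$ and these line bundles,
and take the direct limit over $k$. By Proposition \ref{chain}(ii), we get
$H^i(S,\cS_j\otimes\pi^*\omega_X^{-1})=0$. The group in the statement is its
summand of degree $1$.
\end{proof}

\section{Unobstructedness in arbitrary dimension}

\subsection{A subadjunction formula}

\begin{prop}\label{subadj}
Assume that $\alpha_j<c+1$ and $W_j\not\subset V(I_j)$. Let $W$ be the
normalization of $W_j$ and $A$ an ample $\bQ$-divisor on $W$. Then there is an
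effective $\bQ$-divisor $\Delta$ on $W$ such that
\[
K_W+\Delta\sim_{\bQ}\pi^*K_X+(\alpha_j-c)\xi+A
\]
and $(W,\Delta)$ is klt outside the preimage of $V(I_j)$.
\end{prop}

\begin{proof}
The sheaf $I_j/I_{j+1}$ is torsion-free on $\widehat W_j$ and is generated by $1$
at the generic point. So it is identified with the ideal
$I_j\cO_{\widehat W_j}$. Thus, on an open subset, the lowest Hodge bundle of
$M_j$ is the line bundle $\pi^*\omega_X\otimes\omega_{\widehat W_j}^{-1}$. Its
Hodge metric has semipositive curvature.

Put $D:=\pi^*K_X+(\alpha_j-c)\xi$. Let $\sigma$ and $y$ be local frames of
$\omega_X$ and $\cO(1)$. By Proposition \ref{chain}(iv), the measure
$|y|^{2(\alpha_j-c)}\|\sigma\|^2$ is $\bC^*$-invariant. Hence the Hodge metric
descends to a semipositive metric on the $\bQ$-line bundle $D-K_W$ over a smooth
open subset $W^\circ$.

Take a resolution $\mu\colon W'\to W$ such that the complement of $W^\circ$ is an
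s.n.c.\ divisor $\bigcup E_i$, with local equations $z_i$. By the nilpotent orbit
theorem and the norm estimates (\cite{Sch}, \cite{CKS}), the local weights of
the metric on $\mu^*D-K_{W'}$ have the form
\[
\sum b_i\log|z_i|^2+O\Big(1+\sum\log\big|\log|z_i|\big|\Big),\qquad b_i\in\bQ .
\]
Put $B:=\sum b_iE_i$. Then $H:=\mu^*D-K_{W'}-B$ is represented by a positive
current with zero Lelong numbers, so it is nef \cite{Dem}.

The $L^2$ description of $\cS_j$ says that the direct image of
$\cO_{W'}(-\lfloor B\rfloor)$ on $W_j$ is $I_j\cO_{W_j}$. This sheaf consists of
regular functions, so $\mu_*B\ge0$. It contains $1$ outside $V(I_j)$, so $b_i<1$
unless $E_i$ maps into $V(I_j)$.

Since $H+\mu^*A$ is nef and big, there is an effective
$\Theta\sim_{\bQ}H+\mu^*A$ such that $(W',\sum_{b_i<1}b_iE_i+\Theta)$ is sub-klt.
We take $\Delta:=\mu_*(B+\Theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

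We use the following form of the cone theorem.

\begin{thm}\label{cone}{\rm (\cite[Theorems 1.5, 1.13]{Fuj})}
Let $(W,\Delta)$ be a normal projective pair with $\Delta\ge0$. Then
$\overline{NE}(W)$ is the sum of its $(K_W+\Delta)$-nonnegative part, the image
of the cone of curves of the non-lc locus, and contractible
$(K_W+\Delta)$-negative extremal rays. If the fibers of the contraction of such a
ray have dimension $\le d$, the ray is spanned by a rational curve $C$ with
$-(K_W+\Delta)\cdot C\le2d$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{red}), Proposition \ref{chain}(iii) and Lemma \ref{van}, it suffices to
show that $\xi$ is nef on
\[
V(I_{m'})=\bigcup_{j<m'}W_j\subset\Proj\cR .
\]
This set maps into $Z$, since $\cR$ is generated in degree $1$.

Suppose that $\xi$ is not nef on it. Take the smallest $j$ such that $\xi$ is not
nef on $W_j$. Then $\xi$ is nef on $V(I_j)$, so $W_j\not\subset V(I_j)$. We also
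have $\alpha_j>c$. Apply Proposition \ref{subadj} with $A$ so small that
\[
\Lambda:=(\alpha_j-c)\xi+A\sim_{\bQ}K_W+\Delta-\pi^*K_X
\]
is not nef. This class is nonnegative on the first two summands in Theorem
\ref{cone}. Hence it is negative on one of the rays $R$.

We have $\xi\cdot R<0$, while $\xi$ is ample over $X$. Thus the fibers of the
contraction of $R$ are finite over $Z$. So $R$ is spanned by a rational curve $C$
which is not contracted by $\pi$ and satisfies
\[
-\pi^*K_X\cdot C<-(K_W+\Delta)\cdot C\le2\dim Z .
\]
The curve $\pi(C)\subset Z$ contradicts the assumption.
\end{proof}

\section{Unobstructedness: the terminal case}\label{termsec}

In this section, $X$ is as in Theorem \ref{terminal}. The sheaf $\cT^1$ is
locally cyclic. Hence $\Proj\cR$ is the Jacobian subscheme of $X$, which has
dimension $\le1$, and $\xi$ is the class of the line bundle $\cT^1$ on it.

\subsection{A degree estimate}

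The following is a form of the negativity of kernels of Higgs fields \cite{Zuo}.

\begin{lem}\label{deg}
Assume that $W_j$ is a curve $C$, with normalization $C'$. Then
$\widetilde{\cS}_j$ is the direct image of a sheaf on $C'$. If it has a nonzero
homomorphism to a line bundle $\mathcal{K}$ on $C'$, then
\[
\deg\mathcal{K}\ge\deg K_{C'}-(\alpha_j-c)\,\xi\cdot C .
\]
\end{lem}

\begin{proof}
Off the zero section, $M_j$ is the direct image of the minimal extension of a
variation of Hodge structure $\mathcal{V}$ on a $\bC^*$-bundle over $C'$. This
gives the first assertion.

Let $\mathcal{V}^{>-1}$ be the Deligne extension with residues in $(-1,0]$. For
the appropriate $k$, there is a map
$\omega\otimes\Gr_F^k\mathcal{V}^{>-1}\to\cS_j$ which is generically the quotient
by the image of the Higgs field. Compose it with the given homomorphism and
transpose. We obtain a nonzero map from $\omega\otimes\mathcal{K}^{-1}$ to a
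Hodge bundle of $(\mathcal{V}^\vee)^{\ge0}$, with image in the kernel of the
Higgs field.

By Griffiths' curvature formula, the logarithm of the Hodge norm of a local
section of this kernel is plurisubharmonic. The norm grows at most
logarithmically along the boundary \cite{Sch}, so its logarithm extends as a
plurisubharmonic function. By Proposition \ref{chain}(iv), as in the proof of
Proposition \ref{subadj}, we get a singular metric with seminegative curvature on
$K_{C'}-\mathcal{K}-(\alpha_j-c)\xi$. Its degree is therefore $\le0$.
\end{proof}

\subsection{Curves on which $\xi$ is negative}

\begin{prop}\label{line}
Let $C\subset\Sing X$ be an irreducible curve with $\xi\cdot C=-e<0$. Then
$C\simeq\mathbb{P}^1$, $-K_X\cdot C=1$ and $e=1$.
\end{prop}

\begin{proof}
Take the largest $j$ with $I_j\cO_C\ne0$. Then $W_j=C$ and $\alpha_j>c$, and we
have a nonzero map $\widetilde{\cS}_j\to\omega_X|_C$. Its image is an
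$\cO_{C'}$-module, so it lies in $\omega_X$ times the conductor. If $\gamma$ is
the degree of the conductor on $C'$, Lemma \ref{deg} gives
$K_X\cdot C-\gamma>\deg K_{C'}$. Hence $C\simeq\mathbb{P}^1$ and $K_X\cdot C=-1$.

From now on, we suppose that $e\ge2$ and derive a contradiction. We have $n\ge4$,
since $X$ is terminal and singular along a curve.

Let $\mathfrak{X}$ be the completion of $X$ along $C$. It is a divisor in a
smooth formal scheme $\mathfrak{M}$ along $C$. Indeed, this is true over two
affine lines covering $C$, and the two embeddings are isomorphic on the overlap
by formal smoothness. Let $f$ be the section of $\mathcal{N}:=\cO(\mathfrak{X})$
defining $\mathfrak{X}$, and let $\nu$ be the normal bundle of $C$ in
$\mathfrak{M}$. It has rank $n$. We have $\mathcal{N}|_C=\cO(-e)$, and adjunction
gives
\begin{equation}\label{degnu}
\deg\nu^\vee=e+1 .
\end{equation}
The Hessian of $f$ is a symmetric form $b\colon\nu\otimes\nu\to\cO(-e)$. Let
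$\kappa\subset\nu$ be its kernel.

\begin{claim}\label{kappa}
$H^0(C,\kappa(-1))=0$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there is a subbundle $\cO(a)\subset\kappa$ with $a\ge1$. It defines a
double structure $R\subset\mathfrak{M}$ on $C$ with nilradical $\cO(-a)$. Both
$f$ and its partial derivatives vanish on $R$, so $R\subset\Proj\cR$.

Take the largest $j$ with $I_j\cO_R\ne0$. Since $R$ has no embedded points,
$W_j=C$ and $\alpha_j>c$. The ideal of $C$ annihilates $\widetilde{\cS}_j$, so
$I_j\cO_R\subset\cO(-a)$. Lemma \ref{deg} with
$\mathcal{K}=\omega_X|_C\otimes\cO(-a)$ gives $-1-a>-2$, which is absurd.
\end{proof}

\begin{claim}\label{reglue}
We can reglue $(\mathfrak{M},\mathcal{N},f)$ so that $H^0(\nu)=H^0(\kappa)$,
without changing its local isomorphism type, the bundle $\kappa$, or the degrees
of $\nu$ and $\mathcal{N}$.
\end{claim}

\begin{proof}[Proof of Claim]
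Let $s\in H^0(\nu)\setminus H^0(\kappa)$. We have $b(s,s)\in H^0(\cO(-e))=0$.
Choose a point $x_0\in C$ where $b(s,\cdot)\ne0$, a small affine neighborhood $U$
of $x_0$, and a local equation $t$ of $x_0$ on $U$. By the splitting lemma, we
can write
\[
\cO_{\mathfrak{M}}(U)=\cO_C(U)[[x,y,z_3,\dots,z_n]],\qquad f=xy+h(z),
\qquad s=\partial_x .
\]
Reglue the parts over $U$ and $C\setminus\{x_0\}$ by the automorphism
$(x,y)\mapsto(x/t,ty)$ of the overlap. It preserves $f$ and acts trivially on
$\kappa$. The new normal bundle $\nu'$ agrees with $\nu$ off $x_0$ and has the
frame $t\partial_x,\ t^{-1}\partial_y,\ \partial_{z_i}$ on $U$.

For $v\in H^0(\nu')$ we have $b(s,v)\in H^0(\cO(1-e))=0$. So $v$ has no
$\partial_y$-component, and $v\in H^0(\nu)$. On the other hand
$s\notin H^0(\nu')$. Thus $h^0(\nu')<h^0(\nu)$, and we conclude by repeating the
construction.
\end{proof}

After this regluing, $\nu^\vee$ is nef by Claim \ref{kappa}. Let $J$ be the ideal
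of $C$ in $\mathfrak{X}$. Each $J^k/J^{k+1}$ is a quotient of $\Sym^k\nu^\vee$.
Hence
\begin{equation}\label{h1}
H^1(C,(J^k/J^{k+1})(l))=0\qquad(k\ge0,\ l\ge-1).
\end{equation}
So global sections generating $J/J^2=\nu^\vee$ lift to functions
$s_1,\dots,s_k$ on $\mathfrak{X}$. They define an adic morphism
$\mathfrak{X}\to\Spf\bC[[s_1,\dots,s_k]]$ with closed fiber $C$, for which
$\omega_{\mathfrak{X}}^{-1}$ is ample.

By Grothendieck's existence theorem, $\mathfrak{X}$ is the completion of a
projective scheme $X'$ over $\bC[[s_1,\dots,s_k]]$. The completed local rings of
$X'$ at closed points are those of $X$ along $C$. So $X'$ is Gorenstein and
terminal, and $\dim\Sing X'\le1$. Let $X'\to Y$ be the Stein factorization. Its
fibers have dimension $\le1$. Let $\Gamma\subset Y$ be the closed set over which
they have dimension $1$. Put $L:=\omega_{X'}^{-1}$. By (\ref{h1}), $L$ is
generated by two sections $u_0,u_1$ which restrict to a basis of
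$H^0(C,\cO(1))$.

\begin{claim}\label{lower}
$\dim\Gamma\ge n-2$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise $X'\to Y$ is a small birational contraction with $-K_{X'}$ ample. Its
flip $X^+\to Y$ exists by the finite generation of canonical rings over
excellent bases \cite{LM}. The exceptional locus $E^+$ of $X^+\to Y$ is nonempty,
because $K_Y$ is not $\bQ$-Cartier.

The sections $u_0,u_1$ define two $\bQ$-Cartier divisors in $|-K_{X^+}|$. Both
contain $E^+$, since $K_{X^+}$ is ample over $Y$, and they do not meet elsewhere.
Hence $E^+$ has codimension $2$. The terminal scheme $X^+$ is regular at a
generic point of $E^+$. Blowing it up gives a divisor with discrepancy $1$. This
divisor is exceptional over $X'$, and its discrepancy there is an integer $<1$
\cite[Lemma 3.38]{KM}. This is impossible since $X'$ is terminal.
\end{proof}

Let $\cO(w)$ be a summand of $\nu^\vee$ of the largest degree. By (\ref{degnu}),
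nefness and $e\ge2$, we have $w\le e+1$, and all other summands have degree $<e$.

\begin{claim}\label{upper}
$\dim\Gamma\le\max\{0,\,w-e+1\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\mathcal{E}$ be the vector bundle on $X'$ corresponding to
$(\Omega^1_{\mathfrak{M}}\otimes\mathcal{N})|_{\mathfrak{X}}$. The zero locus of
$df\in H^0(\mathcal{E})$ is $\Sing X'$. Since $\nu^\vee$ is nef, we have
$\mathcal{E}|_C\simeq\nu^\vee(-e)\oplus\cO(-2-e)$. By (\ref{h1}), the projection
$\mathcal{E}|_C\to\cO(w-e)$ extends to a surjection $\mathcal{E}\to L^{w-e}$. Its
kernel $\mathcal{E}'$ has ample dual on $C$, hence on every fiber over $Y$.

The image of $df$ in $L^{w-e}$ is zero if $w<e$, and is a function $a_0\in\cO_Y$
if $w=e$. If $w=e+1$, it has the form $a_0u_0+a_1u_1$ with $a_i\in\cO_Y$, because
$H^1(X',L^{-1})=0$ by (\ref{h1}). The $a_i$ vanish at the closed point, since
$df|_C=0$.

Over a point of $\Gamma$ where the $a_i$ vanish, $df$ is a section of
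$\mathcal{E}'$. So it vanishes on every curve in the fiber. Since
$\dim\Sing X'\le1$, the only such point is the closed point. The claim follows
from Krull's theorem.
\end{proof}

Claims \ref{lower} and \ref{upper} leave only the case $n=4$ and $w=e+1$. Then
$\nu\simeq\cO^{\oplus3}\oplus\cO(-e-1)$, and $\cO^{\oplus3}\subset\kappa$ by
Claim \ref{reglue}. The cubic part of $f$ is well defined on the kernel of the
Hessian. Its restriction to $\cO^{\oplus3}$ has coefficients in $H^0(\cO(-e))=0$.

Thus a general transversal slice to $C$ is a $3$-fold singularity whose equation
has no terms of degree $\le3$ on a hyperplane in the kernel of its Hessian. Such
a singularity is not cDV. But the slice is Gorenstein and terminal, hence cDV
\cite[Corollary 5.38]{KM}. This contradiction proves $e=1$.
\end{proof}

\subsection{Proof of Theorem \ref{terminal}}

\begin{proof}
By (\ref{red}), it suffices to show that $(I_j/I_{j+1})_1$ has no higher
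cohomology whenever $c<\alpha_j<c+1$. If $\xi$ is nef on $W_j$, this is Lemma
\ref{van}.

Otherwise $W_j$ is a curve $C$ as in Proposition \ref{line}. Since
$1+c-\alpha_j>0$, Proposition \ref{chain}(iv) shows that a section of $\cS_j$ of
degree $1$ defined off the zero section is $L^2$ across it. Hence
$(\cS_j)_1=\widetilde{\cS}_j\otimes\xi$. The line bundle
$\omega_X^{-1}\otimes\xi$ is trivial on $C$, so
\[
(I_j/I_{j+1})_1\simeq\widetilde{\cS}_j .
\]
This is a vector bundle on $C\simeq\mathbb{P}^1$. By Lemma \ref{deg}, each of its
summands has degree $\ge-2+(\alpha_j-c)>-2$. So its $H^1$ vanishes.
\end{proof}

\section{Obstructed Fano varieties}

\subsection{A second order obstruction}

Let $k\ge1$. Consider variables $u_0,u_1,p,y_1,\dots,y_l,w$ with bidegrees
\[
\begin{array}{ccccc}
u_0&u_1&p&y_i&w\\ \hline
(1,0)&(k,0)&(-k-1,k)&(-a_i,1)&(0,1)
\end{array}
\]
where $a_i>0$. Let $\mathbb{F}$ be the quotient stack of the set
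$\{(u_0,u_1)\ne0,\ (p,y,w)\ne0\}$ by $(\bC^*)^2$. It is a smooth toric
Deligne--Mumford stack, and the class $(a,b)$ is ample on its coarse space when
$a,b>0$. The ideal $I:=(p,y_1,\dots,y_l)$ defines a curve
$C\simeq\mathbb{P}(1,k)$.

\begin{lem}\label{obs}
Let $\mathcal{X}\subset\mathbb{F}$ be defined by a bihomogeneous polynomial
\[
f=u_0p^2w+u_1h_1+h_2,
\]
where $h_1,h_2\in I^3$ and $h_2$ does not involve $p$. Then $\mathcal{X}$ has a
first order deformation which does not extend to second order.
\end{lem}

\begin{proof}
Let $U_i:=(u_i\ne0)$. The expression $v:=\frac{w^k}{u_0u_1}\partial_p$ is a
vector field on $U_0\cap U_1$. We have $v(f)=g_1-g_0$, where
\[
g_1:=\frac{2pw^{k+1}}{u_1},\qquad g_0:=-\frac{w^k}{u_0}\,\partial_ph_1
\]
are regular on $U_1$ and $U_0$ respectively. Modulo $\epsilon^3$,
\[
\exp(\epsilon v)(f+\epsilon g_0)=f+\epsilon g_1+\epsilon^2o,\qquad
o:=\tfrac12v^2(f)+v(g_0).
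\]
Hence the hypersurfaces $(f+\epsilon g_i=0)\subset U_i$ glue modulo $\epsilon^2$.
Modulo $\epsilon^3$, their difference on the overlap is the class of $o$ in
$\cT^1$.

Suppose that this first order deformation extends to second order as an abstract
deformation. Comparing the extension with the two hypersurfaces, we see that $o$
is a \v{C}ech coboundary of $\cT^1$. Since $\mathcal{X}$ is singular along $C$,
the sheaf $\cT^1$ surjects onto $\cO(\mathcal{X})|_C=\cO_C(-2k-1)$. After setting
$w=1$, the image of $o$ is $1/(u_0u_1^2)$. This is not a coboundary.
\end{proof}

\subsection{Proof of Theorem \ref{examples}}

We use the criterion of Flenner and Watanabe \cite{Wat}. A normal weighted
homogeneous hypersurface which has rational singularities outside the origin has
a rational singularity at the origin if its degree is less than the sum of the
weights.

\begin{eg}\label{eg3}
Take $k=1$ and $(a_1,a_2)=(1,1)$, so that $\mathbb{F}$ is a
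$\mathbb{P}^3$-bundle over $\mathbb{P}^1$. Let
\[
X:=(u_0p^2w+u_1^3p^3+y_1^3+y_2^3=0)\subset\mathbb{F}.
\]
The bidegree is $(-3,3)$. Hence $-K_X$ is the ample class $(1,1)$, and
$-K_X\cdot C=1$. The partial derivatives show that $\Sing X=C$.

Along $C\cap(u_0\ne0)$, the singularity is transversally $D_4$. At the remaining
point of $C$, it is the cubic cone
$(u_0p^2+p^3+y_1^3+y_2^3=0)\subset\mathbb{A}^4$, which is rational by the
criterion. So $X$ is a Fano $3$-fold with canonical hypersurface singularities.
It is obstructed by Lemma \ref{obs}.
\end{eg}

\begin{eg}\label{eg4}
Take $k=2$ and $(a_1,a_2,a_3)=(2,1,1)$. Let $f$ be a general linear combination
of the following monomials of bidegree $(-5,5)$:
\[
u_0p^2w,\quad u_1p^2y_3,\quad y_1^2y_2w^2,\quad y_2^5,\quad y_3^5,\quad
u_0^5y_1^5,\quad u_0u_1^2y_1^5 .
\]
Let $X$ be the coarse space of $\mathcal{X}:=(f=0)$. We check that it is
terminal.

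First, $\mathcal{X}$ is smooth outside $C$. By Bertini's theorem, we only need to
look at the base locus $(y_2=y_3=u_0y_1=u_0pw=0)$. At a point of it with
$u_0\ne0$ which is not on $C$, we have $p\ne0$, so $\partial_wf\ne0$. At a point
with $u_0=0$, the vanishing of $\partial_{y_3}f$ forces $p=0$, and then the
vanishing of $\partial_{u_0}f$ forces $y_1=0$.

The nontrivial elements of $(\bC^*)^2$ with a fixed point are listed below. The
age on the tangent space at a smooth point of $\mathcal{X}$ is the age on the
seven variables minus the age on $f$.
\[
\begin{array}{c|ccccc}
\text{element}&(1,-1)&(-1,1)&(-1,-1)&(-1,\sqrt{-1})&(-1,-\sqrt{-1})\\ \hline
\text{age}&3/2&3/2&2&7/4&9/4
\end{array}
\]
All stabilizers are cyclic. By the Reid--Tai criterion, $X\setminus C$ has
terminal cyclic quotient singularities.

Near $C$, consider the divisor $D:=(y_3=0)$ on $\mathcal{X}$. It is transversally
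$D_6$ along $C\cap(u_0\ne0)$. The remaining point of $C$ has a stabilizer of
order $2$. In the chart $u_1=w=1$, give $(u_0,p,y_1,y_2)$ the weights
$(3,1,2,1)$. Up to coefficients, the leading part of the equation of $D$ is
\[
u_0p^2+y_1^2y_2+y_2^5 .
\]
It has degree $5<7$ and only $D_6$ singularities outside the origin, so it
defines a rational singularity. Hence so does its deformation $D$ \cite{Elk}.

By inversion of adjunction and \cite[Proposition 5.20]{KM}, the pair $(X,D)$ is
plt near $C$. The class $K_X+D=(-2,0)$ is Cartier. Hence the discrepancies of
exceptional divisors over $(X,D)$ are $\ge0$ near $C$. Since $C\subset D$, every
divisor with center in $C$ has positive discrepancy over $X$.

Thus $X$ is a $4$-fold with terminal hyperquotient singularities, and
$-K_X=(1,1)$ is ample. Both $X$ and $\mathcal{X}$ are Cohen--Macaulay, and they
are isomorphic outside codimension $3$. So their deformations are both identified
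with those of this common open set (\cite[Theorem 12]{Kol}, cf.\
\cite[Section 2]{San}). By Lemma \ref{obs}, $X$ is obstructed.
\end{eg}

\end{document}
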